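\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{}[section]
\newtheorem{thm}[claim]{Theorem}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[claim]{Definition}
\newtheorem{remark}[claim]{Remark}

\newcommand{\B}{\mathrm{Ber}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}^+}

\title[The arcsine law of arbitrary variance]{On the operator-valued arcsine law of arbitrary variance and its Abel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi, Popa and Vinnikov proved that an operator-valued arcsine law of variance $b\mapsto aba$ is the free convolution of two Bernoulli laws and that, for invertible $a$, its reciprocal Cauchy transform satisfies an Abel equation. We treat an arbitrary completely positive variance $\eta\neq0$. We determine all $\eta$ for which the convolution identity holds. We solve the Abel equation, by a non-commutative analytic function, whenever $0$ is not an accumulation point of the spectrum of $\eta(1)$, and thus for every nonzero variance on a finite dimensional algebra. This spectral condition is optimal: we construct variances on $\ell^\infty$ for which the equation has no analytic solution.
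\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cB$ is a unital C$^*$-algebra and $\cB\langle\X\rangle$ is the $*$-algebra of polynomials in a self-adjoint indeterminate $\X$ with coefficients in $\cB$. A \emph{distribution} is a positive conditional expectation $\mu\colon\cB\langle\X\rangle\to\cB$ whose moments $\mu(\X b_1\X\cdots b_{k-1}\X)$ grow at most exponentially in the order $k$. A \emph{variance} is a nonzero completely positive map $\eta\colon\cB\to\cB$. The free, Boolean and monotone central limit theorems attach to $\eta$ three distributions: the semicircular law $\gs_\eta$, the Bernoulli law $\B_\eta$ and the arcsine law $\ga_\eta$.

Our starting point is \cite[Theorem 3.2]{BPV}. It states that if $\eta(b)=aba$ with $a=a^*\in\cB$, then
\begin{equation}\label{rel}
\B_\eta\boxplus\B_\eta=\ga_{2\eta},
\end{equation}
and that, if $a$ is also invertible, the reciprocal Cauchy transform of the arcsine law satisfies the Abel equation
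\begin{equation}\label{abel}
\phi(F_{\ga_\eta}(b))=\phi(b)-1
\end{equation}
with $\phi(b)=\frac12ba^{-1}ba^{-1}$. Later work has described $\ga_\eta$ for general $\eta$ through monotone cumulants \cite{HS}, composition semigroups \cite{AW1} and Loewner chains \cite{J}. The law $\B_\eta\boxplus\B_\eta$ is studied in \cite{AW2}, where it is identified with the monotone central limit for the same variances $aba$. We know of no earlier result establishing \eqref{rel} or \eqref{abel} for a substantially larger class. For $\cB=\C$, equation \eqref{abel} belongs to the theory of Pommerenke and Baker \cite{P,BP}. In several variables, Arosio and Gumenyuk \cite{AG} solve the Abel equation for parabolic self-maps of the polydisc with nonzero hyperbolic step, whereas the maps $F_{\ga_\eta}$ have step zero.

We first give a necessary and sufficient condition for \eqref{rel} (Theorem \ref{thmrel}). The identity is decided by the moments of order six. It holds exactly when $\eta$ takes the form $b\mapsto aba$ in some representation whose kernel is annihilated by $\eta$, where $a$ need not belong to the image of $\cB$.

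The Abel equation holds much more widely. We solve it whenever $0$ is not an accumulation point of the spectrum of $\eta(1)$ (Theorem \ref{thmabel}). This includes every $\eta$ with $\eta(1)$ invertible, and every variance on a finite dimensional algebra. We also solve it whenever \eqref{rel} holds, so that the invertibility of $a$ is not needed in the original setting. One would like to solve \eqref{abel} for every variance, but this is impossible, and no weaker condition on the spectrum of $\eta(1)$ is sufficient (Theorem \ref{thmno}).

The known facts that we need are collected below. The second section deals with \eqref{rel}. In the third we study the arcsine semigroup at large times and find a state from which the elapsed time can be read off. The fourth section uses this state to construct $\phi$, and then gives the counterexample.

\subsection{Transforms and central limit laws}

We write $x>0$ if $x$ is positive and invertible. Linear maps on $\cB$ act entrywise on matrices and keep their names, and an element of $\cB$ is identified with the corresponding constant diagonal matrix. Let $\Hp(\cB_{\rm nc})$ be the union of the half-planes $\Hp(M_n(\cB))=\{b:\Im b>0\}$. A function on it is \emph{non-commutative} if it preserves the size of matrices and respects direct sums and similarities by scalar matrices \cite{KVV}. An \emph{nc ball} about $b_0\in M_n(\cB)$ is a set $\coprod_m\{b\in M_{nm}(\cB):\|b-b_0\otimes1_m\|<r\}$. A function is \emph{uniformly analytic} if it is analytic and is bounded on some nc ball about each point.

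The transforms $G_\mu(b)=\mu((b-\X)^{-1})$ and $F_\mu(b)=G_\mu(b)^{-1}$ are always taken on all of $\Hp(\cB_{\rm nc})$, so that they determine $\mu$. Boolean convolution $\uplus$ adds the functions $b-F_\mu(b)$, and free convolution $\boxplus$ adds free cumulants \cite{S}.

Let $\gamma$ be a non-crossing pairing of $2k$ points. Define $\eta_\gamma(b_1,\dots,b_{2k-1})$ from the word $\X b_1\X\cdots b_{2k-1}\X$ by replacing each pair $\X c\X$ of $\gamma$ by $\eta(c)$, innermost pairs first. The three central limit laws have vanishing odd moments, and even moments $\sum_\gamma w(\gamma)\eta_\gamma$ (see \cite{S} and \cite[Section 2]{BPV}). For $\gs_\eta$ all weights equal $1$. For $\B_\eta$ only the pairing without nestings occurs, with weight $1$. For $\ga_{t\eta}$,
\begin{equation}\label{weights}
w(\gamma)=t^k\prod_{V\in\gamma}n_V^{-1},
\end{equation}
where $n_V$ counts $V$ together with the pairs nested inside it.

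We have $F_{\B_\eta}(b)=b-\eta(b^{-1})$, while $F_{\gs_\eta}(b)$ is the only solution of $v=b-\eta(v^{-1})$ with $\Im v>0$ \cite{HRS}. By \cite[Proposition 3.1]{BPV}, the element $v=\frac12(b+F_{\B_\eta\boxplus\B_\eta}(b))$ satisfies $F_{\B_\eta}(v)=2v-b$, which is the same equation. Hence, for every $\eta$,
\begin{equation}\label{BB}
F_{\B_\eta\boxplus\B_\eta}(b)=b-2\eta(G_{\gs_\eta}(b)),\quad\text{that is,}\quad\B_\eta\boxplus\B_\eta=\gs_\eta^{\uplus2}.
\end{equation}
Finally, the maps $F_t=F_{\ga_{t\eta}}$, $t\ge0$, form a composition semigroup of analytic non-commutative self-maps of $\Hp(\cB_{\rm nc})$, and (see \cite{AW1} and \cite[Section 7]{J})
\begin{equation}\label{ode}
\partial_tF_t(b)=-\eta(F_t(b)^{-1}),\qquad F_0(b)=b.
\end{equation}

\section{Relations between the three central limit laws}

For a variance $\eta$, put
\[
\Delta(b_1,b_2,b_3)=\eta(b_1)b_2\eta(b_3)-\eta(b_1\eta(b_2)b_3).
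\]

\begin{thm}\label{thmrel}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\B_\eta\boxplus\B_\eta=\ga_{2\eta}$, or, what is the same, $\gs_\eta^{\uplus2}=\ga_{2\eta}$.
\item[(b)] $\ga_{2\eta}=\mu\boxplus\mu$ for some distribution $\mu$.
\item[(c)] $\eta(b_1\Delta(b_2,b_3,b_4)b_5)=0$ for all $b_1,\dots,b_5\in\cB$.
\item[(d)] There are a unital $*$-representation $\pi\colon\cB\to B(H)$ with $\ker\pi\subseteq\ker\eta$ and a self-adjoint $a\in B(H)$ such that $\pi(\eta(b))=a\pi(b)a$ for all $b\in\cB$.
\end{enumerate}
\end{thm}

\begin{proof}
Expanding the inverse of \eqref{BB} in a geometric series shows that the moments of $\B_\eta\boxplus\B_\eta$ have weights $2^{o(\gamma)}$, where $o(\gamma)$ is the number of outer pairs. These agree with \eqref{weights} at $t=2$ for all pairings of at most six points, with two exceptions. The pairings $\{16,23,45\}$ and $\{16,25,34\}$ have arcsine weights $8/3$ and $4/3$, instead of $2$ and $2$. So the two laws have the same moments up to order five, and
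\[
(\ga_{2\eta}-\B_\eta\boxplus\B_\eta)(\X b_1\X\cdots b_5\X)=\tfrac23\,\eta(b_1\Delta(b_2,b_3,b_4)b_5).
\]
This proves (a)$\Rightarrow$(c).

Assume (c). The set $J=\{c:\eta(bcb')=0\text{ for all }b,b'\in\cB\}$ is a proper closed two-sided ideal, contained in $\ker\eta$ and containing the values of $\Delta$. Choose a unital representation $\pi_0$ on $H_0$ with kernel $J$. Let $\pi_0(\eta(b))=K^*\pi_1(b)K$, with $K\colon H_0\to H_1$, be the minimal Stinespring dilation. Then
\[
K^*\pi_1(b_1)\bigl[K\pi_0(b)K^*-\pi_1(\eta(b))\bigr]\pi_1(b_2)K=\pi_0(\Delta(b_1,b,b_2))=0.
\]
By minimality,
\begin{equation}\label{KK}
K\pi_0(b)K^*=\pi_1(\eta(b)).
\end{equation}
Thus (d) holds with $\pi=\pi_0\oplus\pi_1$ and $a=\left[\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right]$.

Assume (d). Then $\pi(\eta_\gamma(b_1,\dots,b_{2k-1}))=a\pi(b_1)a\cdots\pi(b_{2k-1})a$ for every $\gamma$, and the sum of the weights is the moment of the corresponding scalar law. For $0\le t\le2$ and $\|b^{-1}\|$ small we therefore have, with $u=\pi(b^{-1})$,
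\[
\pi(G_{\gs_\eta}(b))=\sum_{k\ge0}\frac1{k+1}\binom{2k}k(ua)^{2k}u,\qquad
\pi(G_{\ga_{t\eta}}(b))=\sum_{k\ge0}\frac{t^k}{2^k}\binom{2k}k(ua)^{2k}u.
\]
It follows that $\int_0^2G_{\ga_{t\eta}}(b)\,dt-2G_{\gs_\eta}(b)$ is annihilated by $\pi$, hence by $\eta$. Now \eqref{ode} and \eqref{BB} give $F_2(b)=F_{\B_\eta\boxplus\B_\eta}(b)$ at every matrix level, which is (a).

Clearly (a) implies (b). If (b) holds, then $\mu$ and $\B_\eta$ have the same free cumulants, hence the same moments, up to order five. Therefore $\mu(P^*P)=0$ for $P=\X b\X-\eta(b)$. By the Cauchy--Schwarz inequality, $\mu(Q\X b\X)=\mu(Q)\eta(b)$ for every polynomial $Q$. Together with $\mu(\X)=0$ this forces $\mu=\B_\eta$.
\end{proof}

\begin{remark}
For $\cB=M_d(\C)$ the variances of \cite{BPV} are the only ones satisfying \eqref{rel}. Here we may take $\pi_0={\rm id}$ and $\pi_1(b)=b\otimes1_r$. The matrices $K^*K=\eta(1)$ and $KK^*=\eta(1)\otimes1_r$ have equal rank, so $r=1$. Then \eqref{KK} reads $KbK^*=K^*bK$, so $K$ is a unimodular multiple of a self-adjoint matrix.

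In general there are others, and the comment following \cite[Proposition 3.3]{BPV} has to be amended. An outer $*$-automorphism $\eta$ of order two of a II$_1$ factor has $\Delta=0$, but is not of the form $b\mapsto aba$ with $a\in\cB$. The variance $\eta(x,y,z)=(x,y,x+y)$ on $\C^3$ satisfies (d), with $\pi(x,y,z)={\rm diag}(x,y)$ and $a=1$, although $\Delta(1,1,1)\ne0$.
\end{remark}

\section{The arcsine semigroup at large times}

It is convenient to rotate the half-plane. Let $\cR_n=\{x\in M_n(\cB):\Re x>0\}$ and $\Phi_t(x)=-iF_t(ix)$. By \eqref{ode} and uniqueness of solutions,
\begin{equation}\label{flow}
\partial_t\Phi_t(x)=\eta(\Phi_t(x)^{-1}),\qquad\Phi_{\lambda^2t}(\lambda x)=\lambda\Phi_t(x)\quad(\lambda>0).
\end{equation}
For $y>0$ in $M_n(\cB)$ we write $Y_t=\Phi_t(y)$. Its adjoint solves the same equation, so $Y_t>0$. Moreover
\[
\dot Y=\eta(Y^{-1})\ge0,\qquad\ddot Y=-\eta(Y^{-1}\dot YY^{-1})\le0.
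\]
In particular $t\dot Y_t\le Y_t$, and $Y_t/t$ is decreasing.

\begin{defn}
A state $\rho$ on $\cB$ with $\rho\circ\eta\ne0$ is a \emph{clock of exponent} $\beta>0$ if, for every $n$ and every $y>0$ in $M_n(\cB)$,
\[
\lim_{t\to\infty}t\,\rho(Y_t)^{-1}\rho(\dot Y_t)=\beta1_n.
\]
\end{defn}

The point of the definition is that neither $\rho$ nor $\beta$ depends on $y$ or $n$.

\subsection{Two comparison lemmas}

For $x\in\cR_n$ put $d(x)=\|(x-1)(x+1)^{-1}\|<1$ and $M(x)=(1+d(x))/(1-d(x))$. Since $|d(x)-d(x')|\le2\|x-x'\|$, the function $M$ is bounded on a small nc ball about each point.

\begin{lemma}\label{schwarz}
Let $\rho$ be a state with $\rho\circ\eta\ne0$, let $t\ge0$, and let $g(x)$ be either $\rho(\Phi_t(x))$ or $\rho(\eta(\Phi_t(x)^{-1}))$. Then $g(1)$ is a positive scalar independent of $n$, and $\|g(x)^{\pm1}\|\le M(x)g(1)^{\pm1}$ on $\cR_n$.
\end{lemma}

\begin{proof}
The function $g/g(1)$ maps $\cR_n$ analytically into $\{w\in M_n(\C):\Re w>0\}$ and sends $1$ to $1$. Cayley transforms turn it into a map between open unit balls which fixes $0$, and the Schwarz lemma applies.
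\end{proof}

\begin{lemma}\label{comp}
Consider self-adjoint $C^1$ functions of $t\ge t_0$ with values in $M_n(\cB)$.
\begin{enumerate}
\item[(i)] Let $\Lambda_t,\Lambda'_t$ be norm continuous families of positive linear maps. If $\dot U\ge\Lambda_t(V)$, $\dot V\ge\Lambda'_t(U)$ and $U_{t_0},V_{t_0}\ge0$, then $U_t,V_t\ge0$ for $t\ge t_0$.
\item[(ii)] Let $L>0$, and let $A,B,Z>0$ satisfy $\dot Z=L\eta(Z^{-1})$, $\dot A\le L\eta(B^{-1})$ and $\dot B\ge L\eta(A^{-1})$. If $A\le Z\le B$ at $t_0$, then $A\le Z\le B$ for $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(t)\ge0$ be the least number with $U_t,V_t\ge-\nu(t)$. On a bounded interval, integration gives $\nu(t)\le C\int_{t_0}^t\nu$, so $\nu=0$ by Gronwall's inequality. This is (i). For (ii), apply (i) to $U=Z-A$ and $V=B-Z$, using
\[
Z^{-1}-B^{-1}=\int_0^1(Z+sV)^{-1}V(Z+sV)^{-1}\,ds
\]
and the analogous formula for $A^{-1}-Z^{-1}$.
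\end{proof}

\subsection{Variances with $\eta(1)$ invertible}

In this case we may define, for $z>0$,
\[
T(z)=\eta\bigl(\eta(z^{-1})^{-1}\bigr),\qquad
\kappa=\sup\{k:T(z)\ge kz\text{ for some }z>0\text{ in }\cB\}.
\]
The map $T$ is order preserving and homogeneous of degree one, and $T(1)>0$. Hence $0<\kappa\le\|T(1)\|$. Maps of this kind are familiar from Sinkhorn scaling \cite{I}, and $\kappa$ is a Collatz--Wielandt number in the sense of nonlinear Perron--Frobenius theory \cite{LN}.

\begin{prop}\label{clock}
If $\eta(1)$ is invertible, there is a clock of exponent $\beta=\kappa/(1+\kappa)$.
\end{prop}

\begin{proof}
\emph{Step 1: the state.} Let $\xi\in\C^n$ be a unit column vector. For $W>0$ in $M_n(\cB)$ and $w>0$ in $\cB$,
\[
W\ge\xi w\xi^*\iff\xi^*W^{-1}\xi\le w^{-1},
\]
since both conditions say that $\|W^{-1/2}\xi w^{1/2}\|\le1$. Given $Z>0$ and $z=\xi^*Z\xi$, we obtain in turn $Z^{-1}\ge\xi z^{-1}\xi^*$, then $\eta(Z^{-1})\ge\xi\eta(z^{-1})\xi^*$, and then $\xi^*\eta(Z^{-1})^{-1}\xi\le\eta(z^{-1})^{-1}$. Thus
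\begin{equation}\label{jensen}
\xi^*T(Z)\xi\le T(\xi^*Z\xi).
\end{equation}
Taking $Z=z_1\oplus z_2$ shows that $T$ is concave. So
\[
\{c=c^*\in\cB:c\le T(z)-\kappa z\text{ for some }z>0\}
\]
is a convex cone. By the definition of $\kappa$ it is disjoint from the open cone $\{c>0\}$. The Hahn--Banach theorem gives a state $\rho$ with $\rho(T(z))\le\kappa\rho(z)$ for all $z>0$. By \eqref{jensen}, each state $\omega(Z)=\rho(\xi^*Z\xi)$ on $M_n(\cB)$ also satisfies $\omega(T(Z))\le\kappa\,\omega(Z)$.

\emph{Step 2: an upper bound.} Fix $y>0$ in $M_n(\cB)$ and let $v(t)=\omega(Y_t)$, with $\omega$ as above. Note that $\dot Y>0$. Apply the Cauchy--Schwarz inequality for $\omega\circ\eta$ to the product $Y^{-1}=\dot Y^{-1/2}\cdot\dot Y^{1/2}Y^{-1}$. This gives
\[
\dot v^2\le\omega(\eta(\dot Y^{-1}))\,\omega(\eta(Y^{-1}\dot YY^{-1}))=-\omega(T(Y))\,\ddot v\le-\kappa v\ddot v.
\]
The derivative of $v/\dot v$ is therefore at least $1+1/\kappa=1/\beta$, whence $t\dot v\le\beta v$. As $\xi$ was arbitrary,
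\begin{equation}\label{upper}
t\rho(\dot Y_t)\le\beta\rho(Y_t).
\end{equation}

\emph{Step 3: growth over long intervals.} Let $0<\alpha<\beta$, and choose $z>0$ in $\cB$ with $(1-\alpha)T(z)\ge\alpha z$. The functions $A_t=t^\alpha z$ and $B_t=t^{1-\alpha}\eta(z^{-1})/(1-\alpha)$ satisfy $\dot A\le\eta(B^{-1})$ and $\dot B=\eta(A^{-1})$. After replacing $z$ by a small multiple, $A_1\le Y_1\le B_1$. Lemma \ref{comp}(ii) then yields a constant $C$ such that
\begin{equation}\label{growth}
C^{-1}L^\alpha Y_t\le Y_{Lt}\le CL^{1-\alpha}Y_t
\end{equation}
for $t=1$ and all $L\ge1$. For fixed $L$, the three members of \eqref{growth}, as functions of $t$, satisfy the differential hypotheses of Lemma \ref{comp}(ii). So \eqref{growth} holds for all $t,L\ge1$, with the same $C$.

\emph{Step 4: a lower bound.} We pass from \eqref{growth} to a pointwise estimate, in the spirit of asymptotic regularity arguments for nonexpansive maps. Let $m(t)\in[0,\frac12]$ be the largest $m$ such that $mY_t\le t\dot Y_t\le(1-m)Y_t$. For a constant $m$, the functions $U=t\dot Y-mY$ and $V=(1-m)Y-t\dot Y$ satisfy
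\[
\dot U=\eta(Y^{-1}VY^{-1}),\qquad\dot V=\eta(Y^{-1}UY^{-1}).
\]
By Lemma \ref{comp}(i), once both are nonnegative they remain so, and they increase from then on. In particular $m(t)$ increases to a limit $m_\infty$.

Fix $L>1$ and $s\ge1$, take $m=m(s)$, and put $\epsilon=m(Ls)-m(s)$. By the maximality of $m(Ls)$, one of the nonnegative elements $U_{Ls}-\epsilon Y_{Ls}$ and $V_{Ls}-\epsilon Y_{Ls}$ is not invertible. It is thus annihilated by some state $\omega'$. In the first case, for $s\le t\le Ls$,
\[
\omega'(U_t)\le\omega'(U_{Ls})=\epsilon\,\omega'(Y_{Ls})\le\epsilon L\,\omega'(Y_t).
\]
This says that $t\frac d{dt}\log\omega'(Y_t)\le m+\epsilon L$, so $\omega'(Y_{Ls})\le L^{m+\epsilon L}\omega'(Y_s)$. In the second case we find in the same way $\omega'(Y_{Ls})\ge L^{1-m-\epsilon L}\omega'(Y_s)$. In either case \eqref{growth} gives $L^{\alpha-m-\epsilon L}\le C$. Letting $s\to\infty$ we get $L^{\alpha-m_\infty}\le C$ for all $L>1$, so $m_\infty\ge\alpha$. Since $\alpha<\beta$ was arbitrary, $m_\infty\ge\beta$.

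Together with \eqref{upper}, this shows that $t\rho(Y_t)^{-1/2}\rho(\dot Y_t)\rho(Y_t)^{-1/2}\to\beta1_n$. By Lemma \ref{schwarz}, $\|\rho(Y_t)\|\,\|\rho(Y_t)^{-1}\|\le M(y)^2$. We may therefore conjugate by $\rho(Y_t)^{1/2}$, and $\rho$ is a clock.
\end{proof}

\subsection{Variances with $\eta(1)$ possibly singular}

\begin{prop}\label{clock2}
A clock exists in each of the following cases:
\begin{enumerate}
\item[(i)] there is a projection $q\in\cB$ with $q\eta(1)=0$ and $\eta(q)\ne0$;
\item[(ii)] $\eta$ satisfies the conditions of Theorem \ref{thmrel}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By positivity, $q\eta(x)=\eta(x)q=0$ for all $x$. Hence $qY_tq=qyq$, so that $\|Y_t^{1/2}q\|^2\le\|y\|$ and $Y_t^{-1}\ge q/\|y\|$. Choose a state with $\rho(\eta(q))>0$. The matrices $\rho(\dot Y_t)$ decrease and are bounded below by $\rho(\eta(q))/\|y\|$, so they have an invertible limit. The matrices $\rho(Y_t)/t$ have the same limit. Thus $\rho$ is a clock of exponent $1$.

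(ii) Take $\pi$ and $a$ as in Theorem \ref{thmrel}(d). If $a=0$, then $\pi(Y_t)$ is constant, and so is $\dot Y_t$. Any state with $\rho\circ\eta\ne0$ is then a clock of exponent $1$. Otherwise choose a unit vector $\xi$ with $a\xi\ne0$, and let $\rho=\langle\pi(\cdot)\xi,\xi\rangle$. With $\bar y=\pi(y)$ and $S=\bar y^{-1/2}a\bar y^{-1/2}$, differentiation shows that
\[
\pi(Y_t)=\bar y^{1/2}(1+2tS^2)^{1/2}\bar y^{1/2}.
\]
Both $(2t)^{-1/2}\pi(Y_t)$ and $(2t)^{1/2}\pi(\dot Y_t)$ converge in norm to
\[
\bar y^{1/2}|S|\bar y^{1/2}\ge\frac{a\bar y^{-1}a}{\|S\|}\ge\frac{a^2}{\|S\|\,\|\bar y\|}.
\]
Applied entrywise to this limit, the vector state gives an invertible matrix. So $\rho$ is a clock of exponent $1/2$.
\end{proof}

\section{The Abel equation}

\subsection{Existence of solutions}

\begin{thm}\label{thmabel}
Let $\eta$ be a variance on $\cB$. Assume that $0$ is not an accumulation point of the spectrum of $\eta(1)$, or that $\eta$ satisfies the conditions of Theorem \ref{thmrel}. Then there is a uniformly analytic non-commutative function $\phi$ on $\Hp(\cB_{\rm nc})$ such that
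\[
\phi(F_{\ga_{t\eta}}(b))=\phi(b)-t,\qquad t\ge0,\ b\in\Hp(\cB_{\rm nc}).
\]
One can choose $\phi$ to map $\Hp(M_n(\cB))$ into $M_n(\C)\subseteq M_n(\cB)$.
\end{thm}

The idea is to split the constant $1$ into two functions that decay along different rays of complex time, and to integrate each along its own ray. We use Arakelian's theorem \cite{RR}: if $E\subset\C$ is closed and its complement in the Riemann sphere is connected and locally connected at $\infty$, then every function continuous on $E$ and analytic in its interior is a uniform limit on $E$ of entire functions.

Take $E=\{|\Im z|\ge1\}$, and approximate within $1$ the function equal to $0$ for $\Im z\ge1$ and to $e^z$ for $\Im z\le-1$. Multiplying the approximant by $e^{-z}$, we obtain entire functions $f_+$ and $f_-=1-f_+$ with
\begin{equation}\label{fpm}
|f_\pm(z)|\le e^{-\Re z}\quad\text{for }\pm\Im z\ge1.
\end{equation}

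\begin{proof}[Proof of Theorem \ref{thmabel}]
It suffices to find a function $\psi$ on $\coprod_n\cR_n$, with the stated regularity, such that $\psi\circ\Phi_t=\psi+t$. We then put $\phi(b)=-\psi(-ib)$. In the first three steps we assume that there is a clock $\rho$, of exponent $\beta$.

\emph{Step 1: complex initial points.} The non-commutative function
\[
\tau(x)=\beta\,\rho(\eta(x^{-1}))^{-1}\rho(x)
\]
is homogeneous of degree two. Put $h_t(x)=\tau(\Phi_t(x))/t$. Then $h_t(y)\to1$ for every $y>0$, and Lemma \ref{schwarz} gives
\begin{equation}\label{bound}
\|\tau(\Phi_t(x))\|\le M(x)^2\,\tau(\Phi_t(1)).
\end{equation}
So the family $(h_t)_{t\ge1}$ is uniformly bounded on a small nc ball about each point. By Cauchy's estimates, it is uniformly Lipschitz on a smaller one.

Given $x\in\cR_n$, consider $z\mapsto h_t(\Re x+z\Im x)$ on a narrow vertical strip about the imaginary axis. These functions tend to $1$ for real $z$. By Vitali's theorem they do so at $z=i$, that is, $h_t(x)\to1$. With the Lipschitz bound and a finite covering we obtain:
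\begin{itemize}
\item[($*$)] for each compact $K\subset\cR_n$ and $\epsilon>0$ there are $r,t_0>0$ such that $\|h_t(x)-1\|\le\epsilon$ whenever $t\ge t_0$ and $x$ lies in the nc ball of radius $r$ about a point of $K$.
\end{itemize}

\emph{Step 2: complex time.} Call $\theta\in(0,\pi/4)$ \emph{admissible} for $x\in\cR_n$ if $e^{is/2}x\in\cR_n$ for $|s|\le\theta$. All small $\theta$ are admissible, and admissibility persists on a small nc ball. For $\zeta\ne0$ with $|\arg\zeta|\le\theta$ define
\[
u(\zeta,x)=\zeta\,h_1(\zeta^{-1/2}x).
\]
This function is analytic in $(\zeta,x)$. By \eqref{flow} and homogeneity,
\begin{equation}\label{polar}
u(te^{is},x)=te^{is}h_t(e^{-is/2}x)=e^{is}\tau(\Phi_t(e^{-is/2}x)).
\end{equation}
By \eqref{bound}, $u$ is bounded for bounded $\zeta$, uniformly on a small nc ball. If $\theta$ is admissible for both $x$ and $\Phi_t(x)$, then
\begin{equation}\label{shift}
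u(\zeta,\Phi_t(x))=u(\zeta+t,x).
\end{equation}
Indeed, for $\zeta>0$ this is the semigroup law, and both sides are analytic in $\zeta$.

Let $0<\theta'\le\theta$ and $\epsilon=\frac14\sin\theta'$, and suppose that $\theta'\le\pm\arg\zeta\le\theta$. By \eqref{polar} and ($*$), we have $\|u(\zeta,x)-\zeta\|\le\epsilon|\zeta|$ for large $|\zeta|$. For large $|\zeta|$ the disc of radius $2\epsilon|\zeta|$ about $\zeta$ lies in $\{\pm\Im z\ge1,\ \Re z\ge|\zeta|/3\}$. The Taylor series of $f_\pm$ at $\zeta$, Cauchy's estimates and \eqref{fpm} now give
\begin{equation}\label{decay}
\|f_\pm(u(\zeta,x))\|\le2e^{-|\zeta|/3}\qquad(\theta'\le\pm\arg\zeta\le\theta,\ |\zeta|\text{ large}).
\end{equation}
This estimate is uniform for $x$ in a small nc ball.

\emph{Step 3: the solution.} Integrating along rays, define
\[
\psi(x)=-\int_0^{e^{i\theta}\infty}f_+(u(\zeta,x))\,d\zeta-\int_0^{e^{-i\theta}\infty}f_-(u(\zeta,x))\,d\zeta.
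\]
By \eqref{decay} the integrals converge uniformly on a small nc ball, and by Cauchy's theorem they do not depend on the admissible $\theta$. Hence $\psi$ is well defined and uniformly analytic. It respects direct sums and similarities, because the integrands do and finitely many points have a common admissible $\theta$.

Choose $\theta$ admissible for $x$ and $\Phi_t(x)$. By \eqref{shift}, $\psi(\Phi_t(x))$ is given by the same integrands as $\psi(x)$, on the translated rays $t+e^{\pm i\theta}[0,\infty)$. Far from the origin, the strip between a ray and its translate lies in the sector $\theta/2\le\pm\arg\zeta\le\theta$, where \eqref{decay} applies. Cauchy's theorem gives
\[
\psi(\Phi_t(x))-\psi(x)=\int_0^t(f_++f_-)(u(\zeta,x))\,d\zeta=t.
\]

\emph{Step 4: conclusion.} By Propositions \ref{clock} and \ref{clock2}(ii), it remains to treat the case in which $0$ is an isolated point of the spectrum of $\eta(1)$. Let $q\in\cB$ be the corresponding spectral projection, and let $p=1-q$. If $\eta(q)\ne0$, then Proposition \ref{clock2}(i) provides a clock.

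If $\eta(q)=0$, then $\eta(x)=\eta(pxp)\in p\cB p$ for all $x$. The Schur complement
\[
\sigma(x)=pxp-pxq(qxq)^{-1}qxp=(px^{-1}p)^{-1},
\]
with inverses taken in the corners, is a non-commutative map into the right half-plane over $p\cB p$. It is analytic, and Lipschitz on small nc balls. Only the corner $p\Phi_t(x)p$ depends on $t$, so
\[
\partial_t\sigma(\Phi_t(x))=\eta(\Phi_t(x)^{-1})=\eta(\sigma(\Phi_t(x))^{-1}).
\]
Thus $\sigma$ carries $\Phi_t$ to the semigroup of the variance $\eta|_{p\cB p}$. As $\eta(p)=\eta(1)$ is invertible in $p\cB p$, that semigroup has a solution $\psi_0$ by Proposition \ref{clock} and Steps 1--3. We take $\psi=\psi_0\circ\sigma$.
\end{proof}

\subsection{Variances without a solution}

\begin{thm}\label{thmno}
Let $\Sigma\subset(0,\infty)$ accumulate at $0$. There is a variance $\eta$ on $\cB=\ell^\infty$, with the spectrum of $\eta(1)$ contained in $\Sigma\cup\{0\}$, such that no analytic function $\phi\colon\Hp(\cB)\to\cB$ makes $\phi\circ F_{\ga_\eta}-\phi$ a nonzero constant.
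\end{thm}

Only the first matrix level is involved, and no growth condition is imposed on $\phi$. We shall exhibit pairs of points on a common complex orbit which are separated by arbitrarily long complex times. The following lemma shows that $\phi$ cannot follow them. It is Dineen's theorem \cite{D} on bounding sets, with the ball in place of the whole space, and the proof is an adaptation of his gliding hump argument.

\begin{lemma}\label{dineen}
Let $\chi$ be a scalar analytic function on the open unit ball of $\ell^\infty$. If the vectors $v_k$ have disjoint supports and $\sup_k\|v_k\|<1$, then $\sup_k|\chi(v_k)|<\infty$.
\end{lemma}

\begin{proof}
Let $\sum_mP_m$ be the Taylor series of $\chi$ at $0$. It converges at every point of the open ball, and each homogeneous polynomial $P_m$ is bounded on the closed ball. It suffices to prove that $\sup_{m,k}|P_m(v_k)|<\infty$ for every sequence as in the statement. Indeed, applied to $(\lambda v_k)$ with $\lambda>1$ close to $1$, this gives $|\chi(v_k)|\le C\sum_m\lambda^{-m}$. If the supremum is infinite, we may pass to a subsequence and assume that $|P_{m_k}(v_k)|\ge2$, with $m_k$ strictly increasing.

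We construct indices $k_i$, unimodular scalars $\lambda_i$ and infinite sets $\mathbb N=N_0\supset N_1\supset\cdots$. At stage $i$, pick $k_i\in N_{i-1}$, and let $m=m_{k_i}$ and $P=P_m$. Put $y_i=\sum_{l\le i}\lambda_lv_{k_l}$. As a polynomial in $\lambda_i$, the value $P(y_i)$ has leading coefficient $P(v_{k_i})$. So we can choose $\lambda_i$ with $|P(y_i)|\ge2$.

Split $\{k\in N_{i-1}:k>k_i\}$ into infinite sets $S_1,S_2,\dots$. We claim that for some $j$ we have $|P(y_i+w)-P(y_i)|\le1$ whenever $\|w\|\le1$ and $w$ is supported in $\bigcup_{k\in S_j}{\rm supp}\,v_k$. Otherwise choose a violating $w_j$ for each $j$. The polynomial $P(y_i+z_1w_1+\dots+z_Jw_J)$ is bounded on the unit polydisc by $\|P\|$. For each $j$, the squared moduli of its coefficients of $z_j,\dots,z_j^m$ sum to more than $1/m$. Parseval's identity gives $J/m\le\|P\|^2$ for all $J$, which is absurd. Let $N_i=S_j$ for an index $j$ as in the claim.

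The coordinatewise sum $v=\sum_i\lambda_iv_{k_i}$ lies in the open ball, and $|P_{m_{k_i}}(v)|\ge1$ for all $i$. This contradicts the convergence of $\sum_mP_m(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmno}]
Let $c_j=1/((e-1)\,j!)$ for $j\ge1$, so that $\sum_jc_j=1$ and $\sum_{j>k}c_j\le c_k/k$. Choose inductively $\varepsilon_k\in\Sigma$, decreasing to $0$, with $\varepsilon_k\sum_{j<k}c_j/\varepsilon_j\le c_k/k$. Write the elements of $\ell^\infty$ as sequences of blocks $(x_k^0,x_k^+,x_k^-)$. Define $\eta(x)$ by letting all three entries of its $k$-th block equal
\[
\varepsilon_k\Bigl(c_kx_k^0+\sum_{j\ne k}c_j\frac{x_j^++x_j^-}2\Bigr).
\]
This map is positive, hence completely positive since $\cB$ is commutative. The entries of $\eta(1)$ are the numbers $\varepsilon_k$.

Suppose that $\phi$ is analytic and $\phi\circ F_1-\phi=c\ne0$. Choose a bounded functional $\ell$ with $\ell(c)=1$, and put $\psi(x)=\int_0^1\ell(\phi(F_t(ix)))\,dt$. Then $\psi$ is analytic on $\cR_1$ and $\psi\circ\Phi_t=\psi+t$. Consequently
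\begin{equation}\label{pde}
D\psi(x)[\eta(x^{-1})]=1,\qquad x\in\cR_1.
\end{equation}

\emph{Step 1: invariant planes.} For $\Re z>0$ and $\Re w\ge0$, let $\iota_k(z,w)\in\cR_1$ have $k$-th block $(z,z+i,z-i)$, and all entries of its $j$-th block equal to $1+\varepsilon_jw/\varepsilon_k$ for $j\ne k$. Put
\[
g(z)=\frac z{1+z^2}=\frac12\Bigl(\frac1{z+i}+\frac1{z-i}\Bigr),\qquad
r_k(w)=\sum_{j\ne k}\frac{c_j/c_k}{1+\varepsilon_jw/\varepsilon_k}.
\]
Then $\Re g(z)>0$, $\Re r_k(w)\ge0$ and $|r_k(w)|\le(1+|w|^{-1})/k$. At $x=\iota_k(z,w)$, the entries of $\eta(x^{-1})$ equal $\varepsilon_kc_k(1/z+r_k(w))$ in block $k$, and $\varepsilon_jc_k(g(z)+r_k(w))$ in each block $j\ne k$. By \eqref{pde}, the function $\psi_k=\psi\circ\iota_k$ therefore satisfies
\begin{equation}\label{pdek}
\Bigl(\frac1z+r_k(w)\Bigr)\partial_z\psi_k+\bigl(g(z)+r_k(w)\bigr)\partial_w\psi_k=\frac1{\varepsilon_kc_k}.
\end{equation}

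\emph{Step 2: a closed path for $w$.} When $r_k$ is omitted, the characteristics of \eqref{pdek} are the curves $w=W(z)+{\rm const}$, where
\[
W(z)=\int_0^z\frac{\zeta^2\,d\zeta}{1+\zeta^2}.
\]
We have $\Im W(i/2)<0$, so we can fix $\delta>0$ with $\Im W(\delta+i/2)<0$. Since $W(\delta)$ is real and $W'(\delta)>0$, we have $\Im W(\delta+is)>0$ for small $s>0$. Hence $W(\delta+is_0)$ is real for some $s_0\in(0,\frac12)$. Put $z_*(s)=\delta+is$ and
\[
w(s)=W(z_*(s))-W(z_*(s_0)),\qquad|s|\le s_0.
\]
Because $W(\bar z)=\overline{W(z)}$, we have $w(-s_0)=w(s_0)=0$. Furthermore
\[
\frac d{ds}\Re w(s)=-\frac{2\delta s}{|1+z_*(s)^2|^2},
\]
so $\Re w(s)>0$ for $|s|<s_0$.

\emph{Step 3: the characteristics over this path.} Consider the initial value problem
\[
z_k'(s)=w'(s)H_k(z_k(s),s),\quad z_k(-s_0)=z_*(-s_0),\qquad
H_k(z,s)=1+\frac{1/z-g(z)}{g(z)+r_k(w(s))}.
\]
Let $N$ be a compact convex neighbourhood of the segment $z_*([-s_0,s_0])$ in the open right half-plane. Since $|g+r_k|\ge\Re g$, the functions $H_k$ are uniformly bounded on $N\times[-s_0,s_0]$. For each $|s|<s_0$ they converge, uniformly on $N$, to $1/W'(z)$. By dominated convergence,
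\[
\int_{-s_0}^{s_0}\sup_{z\in N}|H_k(z,s)-1/W'(z)|\,ds\longrightarrow0.
\]
The function $1/W'$ is Lipschitz on $N$, and $z_*$ solves the limiting problem. By Gronwall's inequality, for large $k$ the solution $z_k$ exists on $[-s_0,s_0]$ and stays in $N$, and $z_k\to z_*$ uniformly. Integrating \eqref{pdek} along $(z_k(s),w(s))$ and using dominated convergence again, we get
\begin{align*}
\varepsilon_kc_k\bigl[\psi_k(z_k(s_0),0)-\psi_k(z_k(-s_0),0)\bigr]
&=\int_{-s_0}^{s_0}\frac{w'(s)\,ds}{g(z_k(s))+r_k(w(s))}\\
&\longrightarrow\int_{\delta-is_0}^{\delta+is_0}z\,dz=2i\delta s_0\ne0.
\end{align*}
Since $\varepsilon_kc_k\to0$, the function $\psi$ is unbounded on the points $\iota_k(z_k(\pm s_0),0)$.

These points equal $1$ outside block $k$, and their entries lie in a fixed compact subset of the open right half-plane. For each choice of sign, the Cayley transform $(x-1)(x+1)^{-1}$ takes them to disjointly supported vectors whose norms are at most some $r<1$. This contradicts Lemma \ref{dineen}.
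\end{proof}

We end with some comments on the solutions and on what is left open.

\begin{remark}
\begin{enumerate}
\item The solutions of \eqref{abel} are far from unique, and we make no claim of injectivity. The solution in \cite{BPV} need not be injective either. For $a={\rm diag}(1,-1)$ it is constant on the matrices $\left[\begin{smallmatrix}i&z\\0&i\end{smallmatrix}\right]$, $|z|<2$.
\item That solution can be written $\frac12b\,\eta^{-1}(b)$, and in this form it has an explicit generalization. Suppose that $\eta$ is bijective and that $\rho(\eta(b)b')=\rho(b\eta(b'))$ for some state $\rho$ and all $b,b'\in\cB$. By \eqref{ode}, the derivative of $\frac12\rho(b\,\eta^{-1}(b))$ along the semigroup is $-1$, at every matrix level.
\item Theorems \ref{thmabel} and \ref{thmno} identify the spectra of $\eta(1)$ that guarantee a solution. They do not decide the question for each individual variance whose spectrum accumulates at $0$, where both outcomes occur. In particular, we do not know whether a counterexample exists with $\cB$ separable.
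\end{enumerate}
\end{remark}

\end{document}
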